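\documentclass[10pt]{amsart}

\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\supp}{\mathrm{supp}\,}

\begin{document}

\title[Rigidity of Julia sets and $dd^c$-closed currents on $\PP^k$]{Rigidity of Julia sets and equidistribution of positive $dd^c$-closed currents on $\PP^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
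We prove that the filled forward Julia set of a regular polynomial automorphism of $\CC^k$ is very rigid in every dimension: up to a constant factor, the Green $(p,p)$-current is the only positive $dd^c$-closed $(p,p)$-current that it supports. Next, we show that positive $dd^c$-closed currents equidistribute exponentially fast under a class of birational maps of $\PP^k$ which contains these automorphisms and their perturbations by projective linear maps. We also give an application to Nevanlinna currents of entire maps.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a polynomial automorphism of $\CC^k$ of degree $d\geq 2$, and let $I_\pm\subset\PP^k$ be the indeterminacy sets of $f^{\pm1}$. Assume that $f$ is regular, that is, $I_+\cap I_-=\emptyset$. Such maps are also called H\'enon-Sibony maps. There is an integer $1\leq p\leq k-1$ with $\dim I_+=k-p-1$ and $\dim I_-=p-1$. Let $K_+\subset\CC^k$ be the set of points with bounded forward orbit and $T_+$ the Green $(1,1)$-current of $f$. Then $T_+^p$ is a positive closed current of mass $1$ supported in $\overline{K_+}=K_+\cup I_+$. These facts can be found in \cite{Sib99}.
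\smallskip

Dinh-Sibony proved the following uniqueness theorem. In their terminology, the first assertion says that $\overline{K_+}$ is \emph{rigid} and the second that it is \emph{very rigid}.
\begin{theorem}[See Theorem 5.5.4 in \cite{DS09}, and \cite{DS14}]\label{thm:DS}
The only positive closed $(p,p)$-current of mass $1$ supported in $\overline{K_+}$ is $T_+^p$. When $k=2$, the same holds among positive $dd^c$-closed currents.
\end{theorem}

Whether $\overline{K_+}$ is very rigid has, to our knowledge, remained open for every $p\geq 2$. For instance, Section 4 of the recent paper \cite{Vig26} needs this property for one particular current. It is quoted there from \cite{DS14} when $p=1$, and a separate argument has to be given for that current when $p\geq2$. Our main result settles the question for all $k$ and $p$. It needs no assumption on the mass, and an inequality for $dd^cS$ is enough.
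\begin{theorem}\label{thm:main}
Let $f$ be a regular polynomial automorphism of $\CC^k$ as above. Let $S$ be a positive $(p,p)$-current on $\CC^k$ supported in $K_+$ such that $dd^cS\leq 0$. Then $S=cT_+^p$ for a constant $c\geq0$. Moreover, $T_+^p$ is the only positive $dd^c$-closed $(p,p)$-current of mass $1$ on $\PP^k$ supported in $\overline{K_+}$.
\end{theorem}

Positive $dd^c$-closed currents are the ones produced by Nevanlinna theory, by laminations and by the Hahn-Banach theorem. They have no potentials, so the super-potentials used in \cite{DS09} do not apply to them. In bidegree $(1,1)$, one has as a substitute the $L^2$ energy estimate of Forn{\ae}ss-Sibony (\cite{FS05}). We do not need an analogue of that estimate in higher bidegree.
\smallskip

The idea of the proof is to move the current along a pencil $I+\theta B$, $\theta\in\PP^1$, of projective linear maps. On the total space of the pencil, the current and a test form give a positive $dd^c$-closed form of bidimension $(1,1)$. We integrate by parts against a truncation of $\log|\theta|$. The failure of closedness appears in a single cross term. By the Cauchy-Schwarz inequality, this term is controlled by two intersection numbers, which are the degrees of orders $p$ and $p-1$ of $f^n$. The second is exponentially smaller than the first.

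Deforming currents by automorphisms of $\PP^k$ is the method of structural discs of \cite{DS09}, and the comparison of consecutive degrees goes back to Russakovskii-Shiffman (\cite{RS97}). We truncate at a scale exponentially small in $n$, so that the growth of the derivatives of $f^{-n}$ away from $I_-$ costs only a power of $n$. This device is used for closed currents in \cite{DS09} and in \cite{Ahn18}.
\smallskip

For earlier convergence and uniqueness theorems for closed currents, see Bedford-Smillie (\cite{BS91}) and Forn{\ae}ss-Sibony (\cite{FS94}) when $k=2$, and Sibony (\cite{Sib99}) and Guedj-Sibony (\cite{GS02}) in bidegree $(1,1)$. Higher bidegrees are treated by Dinh-Sibony (\cite{DS05}, \cite{DS09}), and estimates of the speed are given in \cite{DS14} and by Ahn (\cite{Ahn18}). Our proof does not use Theorem \ref{thm:DS}.
\smallskip

Theorem \ref{thm:main} comes from a quantitative statement about birational maps. Let $\omega$ be the Fubini-Study form of mass $1$. For a compact set $K\subset\PP^k$, denote by $\cH_p(K)$ the set of positive $dd^c$-closed $(p,p)$-currents of mass $1$ on $\PP^k$ supported in $K$.
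\begin{theorem}\label{thm:birational}
Let $f$ be a birational map of $\PP^k$ of degree $d\geq2$ and $g:=f^{-1}$. Let $I_+$ and $I_-$ be their indeterminacy sets, and let $1\leq p\leq k-1$ satisfy $\dim I_+\leq k-p-1$. Let $V$ be an open set with $\overline V\cap I_-=\emptyset$ and $g(\overline V)\subset V$, which contains the support of some non-zero positive $dd^c$-closed $(p,p)$-current on $\PP^k$. Put $\cA:=\bigcap_{n\geq0}g^n(\overline V)$. Then:
\begin{enumerate}
\item $d^{-pn}(f^n)^*\omega^p$ converges to a positive closed current $T$, and $\cH_p(\cA)=\{T\}$;
\item for every compact $K\subset V$ and every $0<\alpha\leq1$, there is $c>0$ such that
\begin{displaymath}
\big|\big\langle d^{-pn}(f^n)^*S-T,\Phi\big\rangle\big|\leq c\,\Big(\frac{n}{d^n}\Big)^{\alpha/2}\|\Phi\|_{\cC^\alpha}
\end{displaymath}
for all $S\in\cH_p(K)$, all $(k-p,k-p)$-forms $\Phi$ of class $\cC^\alpha$ and all $n\geq1$.
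\end{enumerate}
\end{theorem}

For a regular polynomial automorphism, $T=T_+^p$ and $K$ can be any compact subset of $\PP^k\setminus I_-$. The theorem also applies to all regular birational maps in the sense of \cite{DS05} (see Remark \ref{rem:regular}). For those maps, the convergence in \cite{DS05} concerns closed currents and is proved only on a basin of attraction.

Here is an application. Put $m:=k-p$ and let $\tau:\CC^m\to K_+$ be a holomorphic map of generic rank $m$. Define
\begin{displaymath}
T_\tau(r):=\int_{\CC^m}\log^+\frac{r}{\|\zeta\|}\,\tau^*\omega^m,\qquad n_\tau(r):=\int_{\|\zeta\|<r}dd^c\log\|\zeta\|\wedge\tau^*\omega^{m-1}.
\end{displaymath}
The Nevanlinna currents $\cN_r$ of $\tau$ are given by
\begin{displaymath}
\langle\cN_r,\Phi\rangle:=\frac1{T_\tau(r)}\int_{\CC^m}\log^+\frac r{\|\zeta\|}\,\tau^*\Phi.
\end{displaymath}
\begin{corollary}\label{cor:nevanlinna}
Let $f$ be a regular polynomial automorphism and $\tau$ as above. If $n_\tau(r_j)/T_\tau(r_j)\to0$, then $\cN_{r_j}\to T_+^p$. In particular, if $p=k-1$, then for every non-constant entire curve in $K_+$ we have $\cN_r\to T_+^{k-1}$ as $r\to\infty$, with no exceptional radii.
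\end{corollary}

Growth conditions of this kind are classical; see \cite{BuS12} and \cite{dT10}. Problem 12 in \cite{DS17} asks whether the closure of $\tau(\CC^m)$ always contains $\supp T_+^p$. It does under the growth condition, but Example \ref{ex:product} shows that it need not in general.
\medskip

Section 2 fixes our conventions on currents. Section 3 deals with extension across algebraic subsets, and Section 4 with degrees of rational maps. Section 5 contains the main estimate. Theorem \ref{thm:birational} is proved in Section 6, and Theorem \ref{thm:main} and its consequences in Section 7.

\subsection*{Notations}
The integer $1\leq p\leq k-1$ is fixed and $m:=k-p$. We also use:
\begin{itemize}
\item $d^c:=\frac{i}{2\pi}(\overline\partial-\partial)$, so that $dd^c\log|\theta|$ is the Dirac mass at $0\in\CC$;
\item $\omega_1$: the Fubini-Study form of mass $1$ on $\PP^1$;
\item $\|S\|:=\int S\wedge\omega^m$: the mass of a positive $(p,p)$-current $S$;
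\item $\cH_p:=\cH_p(\PP^k)$;
\item $\|\Phi\|_{\cC^1(E)}:=\sup_E(|\Phi|+|\nabla\Phi|)$ for the Fubini-Study metric. Norms in which no set is indicated are taken over $\PP^k$;
\item $\lesssim$: an inequality up to a constant factor, whose dependence is stated in each section.
\end{itemize}

\section{Currents}\label{sec:currents}
A general reference is \cite{Dem}. \emph{Positive} always means weakly positive, so our theorems cover the three usual notions of positivity. A positive form or current remains positive after multiplication by positive $(1,1)$-forms. For a real smooth $(q,q)$-form $\Phi$ on $\PP^k$, the forms $c\|\Phi\|_\infty\omega^q\pm\Phi$ are strongly positive, where $c$ depends only on $k$. Hence positive currents have order $0$ and are controlled by their mass. It is enough to prove our estimates for real test forms.

\begin{lemma}\label{lem:cohom}
Let $S\in\cH_p$.
\begin{enumerate}
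\item If $\Theta$ is a smooth closed $(m,m)$-form cohomologous to $\omega^m$, then $\langle S,\Theta\rangle=1$.
\item Assume that $S$ is smooth. Let $W$ be a compact complex manifold of dimension $p+q$, $F:W\to\PP^k$ a holomorphic map and $R$ a smooth closed $(q,q)$-form on $W$. Then $\int_WF^*S\wedge R=\int_WF^*\omega^p\wedge R$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the $dd^c$-lemma, $\Theta-\omega^m$ is $dd^c$ of a smooth form. This gives (1). Similarly, $F_*R=c\omega^m+dd^cU$ for a constant $c$ and a current $U$, and both integrals in (2) are equal to $c$.
\end{proof}

By (1), the automorphisms of $\PP^k$ preserve $\cH_p$. Average the pull-backs of $S\in\cH_p$ against smooth probability measures on $\mathrm{Aut}(\PP^k)$ whose supports shrink to the identity. This gives smooth forms $S_j\in\cH_p$ converging to $S$, whose supports eventually lie in any given neighborhood of $\supp S$ (see Section 2 in \cite{DS09}). We call them \emph{regularizations} of $S$. They are closed if $S$ is closed.

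Call a $(q,q)$-form \emph{elementary} if it is a product of $q$ K\"ahler forms, each cohomologous to $\omega$. For $q=0$, this means the constant $1$.
\begin{lemma}\label{lem:test}
There are elementary $(q,q)$-forms $\Theta_1,\ldots,\Theta_J$ such that every real smooth $(q,q)$-form on $\PP^k$ can be written as $\Phi=\sum_j\phi_j\Theta_j$, where the $\phi_j$ are real smooth functions with $\|\phi_j\|_{\cC^l}\leq c\|\Phi\|_{\cC^l}$ for $l=0,1,2$. The constant $c$ depends only on $k$.
\end{lemma}
\begin{proof}
At a given point, every positive definite $(1,1)$-form is the value of the pull-back of $\omega$ by an automorphism. So the elementary forms span the real $(q,q)$-forms at that point. By compactness, finitely many of them span at every point. They define a surjection from the trivial bundle $\PP^k\times\RR^J$ onto the bundle of real $(q,q)$-forms, and we choose a smooth right inverse.
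\end{proof}

We shall use the Cauchy-Schwarz inequality in the following form. If $\Sigma$ is a positive current of bidimension $(1,1)$, then $(a,b)\mapsto\int da\wedge d^cb\wedge\Sigma$ is a symmetric positive semi-definite bilinear form on real smooth functions.

\section{Extension across algebraic subsets}
The next lemma is a special case of known extension theorems; see \cite{DEE03} and \cite{DS07}. We include a short proof, which is valid for weakly positive currents. The cut-off functions are those of Lemma 2.6 in \cite{DS05}.

\begin{lemma}\label{lem:extension}
Let $Z$ be a proper algebraic subset of $\PP^k$. Let $S$ be a positive $(p,p)$-current of finite mass on $\PP^k\setminus Z$ with $dd^cS\leq0$. Then the extension of $S$ by zero is $dd^c$-closed on $\PP^k$.
\end{lemma}
\begin{proof}
Let $P_i$ be homogeneous polynomials of a common degree $e$ which define $Z$, scaled so that
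\begin{displaymath}
u:=\frac1{2e}\log\frac{\sum|P_i(z)|^2}{\|z\|^{2e}}\leq0.
\end{displaymath}
Then $dd^cu\geq-\omega$. Choose a smooth convex function $\chi$ on $(-\infty,0]$ which vanishes on $(-\infty,-1]$ and satisfies $\chi(0)=1$ and $0\leq\chi'\leq2$. The smooth functions $\chi_j:=\chi(u/j)$ have compact support in $\PP^k\setminus Z$ and increase to $1$ on this set. They satisfy
\begin{equation}\label{eq:cutoff}
dd^c\chi_j\geq-\frac2j\,\omega,\qquad dd^c\chi_j^2\geq2\,d\chi_j\wedge d^c\chi_j-\frac4j\,\omega.
\end{equation}
We first get
\begin{displaymath}
0\leq\langle-dd^cS,\chi_j\omega^{m-1}\rangle=-\langle S,dd^c\chi_j\wedge\omega^{m-1}\rangle\leq\frac2j\|S\|.
\end{displaymath}
Letting $j\to\infty$, we see that $dd^cS=0$ outside $Z$. So $S$ vanishes on $dd^c\chi_j\wedge\omega^{m-1}$ and on $dd^c\chi_j^2\wedge\omega^{m-1}$. By \eqref{eq:cutoff}, the two positive measures
\begin{displaymath}
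S\wedge\Big(dd^c\chi_j+\frac2j\omega\Big)\wedge\omega^{m-1}\quad\textrm{and}\quad S\wedge d\chi_j\wedge d^c\chi_j\wedge\omega^{m-1}
\end{displaymath}
then have mass at most $2\|S\|/j$.

Let $\phi$ be a real smooth function on $\PP^k$ and $\Theta$ an elementary $(m-1,m-1)$-form. We have
\begin{align*}
0&=\langle S,dd^c(\chi_j\phi)\wedge\Theta\rangle\\
&=\langle S,\chi_jdd^c\phi\wedge\Theta\rangle+\langle S,\phi\,dd^c\chi_j\wedge\Theta\rangle+2\langle S,d\chi_j\wedge d^c\phi\wedge\Theta\rangle.
\end{align*}
The second term is $O(1/j)$, and the third is $O(1/\sqrt j)$ by the Cauchy-Schwarz inequality. The first tends to the integral of $S\wedge dd^c(\phi\Theta)$ over $\PP^k\setminus Z$, which is therefore zero. We conclude with Lemma \ref{lem:test}.
\end{proof}

\begin{corollary}\label{cor:nomass}
A current $S\in\cH_p$ has no mass on any algebraic set $Z$ of dimension less than $m$.
\end{corollary}
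\begin{proof}
By Lemma \ref{lem:extension}, $\mathbf 1_{\PP^k\setminus Z}S$ is $dd^c$-closed, and hence so is $\mathbf 1_ZS$. A generic linear subspace of dimension $p$ misses $Z$. Regularizing it, we get a smooth closed form which is cohomologous to $\omega^m$ and vanishes near $Z$. Lemma \ref{lem:cohom}(1) shows that $\mathbf 1_ZS$ has mass $0$.
\end{proof}

\section{Degrees of rational maps}
Let $g$ be a dominant rational map of $\PP^k$ with indeterminacy set $I(g)$. If $\Phi$ is a smooth form, integrals involving $g^*\Phi$ are taken over $\PP^k\setminus I(g)$. When the other factors are smooth, they can be computed on a desingularization of the graph of $g$. The degree of order $j$ of $g$ is
\begin{displaymath}
\delta_j(g):=\int\omega^{k-j}\wedge g^*\omega^j.
\end{displaymath}
We use the following standard facts (see \cite{RS97} and \cite{Sib99}). By B\'ezout's theorem, $\delta_j(g)\leq(\deg g)^j$, with equality if $\dim I(g)<k-j$. If $g$ is birational, then $\delta_j(g)=\delta_{k-j}(g^{-1})$.

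Let $S\in\cH_p$ be either smooth or supported outside $I(g)$. We define $g_*S$ by
\begin{displaymath}
\langle g_*S,\Phi\rangle:=\int S\wedge g^*\Phi.
\end{displaymath}
This current is positive and $dd^c$-closed, and it is closed if $S$ is closed. If $g$ is birational and $f=g^{-1}$, then $f^*S$ stands for $g_*S$. For a polynomial automorphism, it is the usual pull-back on $\CC^k$.

\begin{lemma}\label{lem:mass}
For every $S\in\cH_p$, we have $\int_{\PP^k\setminus I(g)}S\wedge g^*\omega^m\leq\delta_m(g)$. Equality holds if $S$ is smooth or supported outside $I(g)$.
\end{lemma}
\begin{proof}
For smooth $S$, apply Lemma \ref{lem:cohom}(2) on a desingularization of the graph. For general $S$, take regularizations $S_j$. The positive measures $S_j\wedge g^*\omega^m$ have mass $\delta_m(g)$ and converge to $S\wedge g^*\omega^m$ on $\PP^k\setminus I(g)$. This gives the inequality. If $\supp S\cap I(g)=\emptyset$, they are eventually supported in a fixed compact subset of $\PP^k\setminus I(g)$, so no mass is lost.
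\end{proof}

\section{Pencils of matrices}\label{sec:pencils}
This section proves the main estimate. It holds for every dominant rational map and involves no dynamics.

\begin{proposition}\label{prop:estimate}
Let $V\subset\PP^k$ be open and $K\subset V$ compact. There are constants $c>0$ and $0<\epsilon_0<1/e$, depending only on $k$, $K$ and $V$, with the following property. Let $g$ be a dominant rational map with $I(g)\cap\overline V=\emptyset$, and write $\delta_j:=\delta_j(g)$. Then for every $S\in\cH_p(K)$, every real smooth $(m,m)$-form $\Phi$ and every $0<\epsilon\leq\epsilon_0$,
\begin{align*}
|\langle g_*S-g_*\omega^p,\Phi\rangle|&\leq c\,\delta_{m+1}|\log\epsilon|\,\|\Phi\|_{\cC^2}+c\,\big(\delta_m\delta_{m+1}|\log\epsilon|\big)^{1/2}\|\Phi\|_{\cC^1}\\
&\quad+c\,\epsilon\,\delta_m\|\Phi\|_\infty+c\,\epsilon\,\|g^*\Phi\|_{\cC^1(\overline V)}.
\end{align*}
\end{proposition}

In this section, the constants in $\lesssim$ depend only on $k$, $K$ and $V$. We replace $K$ by a compact neighborhood of it in $V$ and $S$ by its regularizations. Since $g^*\Phi$ is smooth on $V$, the estimate passes to the limit. So we may assume that \emph{$S$ is smooth}. No bound on its coefficients will be used.

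Let $\cM$ be the space of complex square matrices of size $k+1$, with the Hermitian norm $\|A\|^2:=(k+1)^{-1}\mathrm{tr}(A\overline A{}^t)$. The identity matrix $I$ has norm $1$. An invertible matrix is identified with the automorphism of $\PP^k$ that it induces. For such a matrix, define
\begin{displaymath}
h(A):=\int A^*S\wedge g^*\Phi,
\end{displaymath}
where $A^*$ is the pull-back. Then $h(I)=\langle g_*S,\Phi\rangle$, and Lemma \ref{lem:mass} gives
\begin{equation}\label{eq:bounded}
|h(A)|\lesssim\delta_m\|\Phi\|_\infty.
\end{equation}

Put $N:=(k+1)^2-1$. Let $\sigma$ be the rotation invariant probability measure on the unit sphere of $I^\perp\simeq\CC^N$, and let
\begin{displaymath}
\mu:=N\Big(\frac{|\theta|^2}{1+|\theta|^2}\Big)^{N-1}\omega_1,
\end{displaymath}
a smooth probability measure on $\PP^1$. For each $B$, the matrix $I+\theta B$ is invertible for all but finitely many $\theta$.

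\begin{lemma}\label{lem:average}
We have $\iint h(I+\theta B)\,d\mu(\theta)\,d\sigma(B)=\langle g_*\omega^p,\Phi\rangle$.
\end{lemma}
\begin{proof}
The image of $\mu\otimes\sigma$ under $(\theta,B)\mapsto\theta B$ is the $U(N)$-invariant measure on $I^\perp$ which gives mass $r^{2N}(1+r^2)^{-N}$ to the ball of radius $r$. This is the Fubini-Study probability measure $dA$ of $\PP(\cM)$, written in the affine chart $I+I^\perp$.

The measure $dA$ is invariant under right multiplication by unitary matrices. So the current $\int A^*S\,dA$ is invariant under $U(k+1)$. It has mass $1$, and is therefore equal to $\omega^p$. Suppose that $\Phi$ is strongly positive. We test this identity against $\chi\,g^*\Phi$, where $\chi$ is a cut-off function with compact support outside $I(g)$, and let $\chi$ increase to $1$. The lemma follows by monotone convergence. A general $\Phi$ is a difference of two strongly positive forms.
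\end{proof}

We now work on one pencil. Fix $B$ in the unit sphere of $I^\perp$ and put $A_\theta:=I+\theta B$. Let $W$ be a desingularization of the graph of the rational map
\begin{displaymath}
\PP^1\times\PP^k\dashrightarrow\PP^k\times\PP^k,\qquad(\theta,x)\mapsto(A_\theta x,g(x)).
\end{displaymath}
It is a projective manifold of dimension $k+1$. The expressions $\theta$, $x$, $A_\theta x$ and $g(x)$ define holomorphic maps
\begin{displaymath}
\pi:W\to\PP^1\quad\textrm{and}\quad X,F,G:W\to\PP^k,
\end{displaymath}
in this order. The map $(\pi,X)$ is birational. Given an elementary $(m,m)$-form $\Theta$, set
\begin{displaymath}
\Sigma:=F^*S\wedge G^*\Theta.
\end{displaymath}
This is a smooth positive $dd^c$-closed form of bidimension $(1,1)$ on $W$.

\begin{lemma}\label{lem:numbers}
For every smooth $(1,1)$-form $\nu$ on $\PP^1$,
\begin{displaymath}
\int_W\Sigma\wedge\pi^*\nu=\delta_m\int_{\PP^1}\nu,\qquad\textrm{and}\qquad\int_W\Sigma\wedge G^*\omega\leq p\,\delta_{m+1}.
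\end{displaymath}
\end{lemma}
\begin{proof}
The forms $\pi^*\nu$ and $G^*\omega$ are closed. By Lemma \ref{lem:cohom}(2), we may replace $S$ by $\omega^p$ in both integrals. By Stokes' theorem, we may then replace $\Theta$ by $\omega^m$. The first identity now follows from Fubini's theorem, since $\int A_\theta^*\omega^p\wedge g^*\omega^m=\delta_m$ whenever $A_\theta$ is invertible.

The map $F$ is given by polynomials of bidegree $(1,1)$ in the homogeneous coordinates of $(\theta,x)$. So, if $\beta:=\pi^*\omega_1+X^*\omega$, then $\beta-F^*\omega$ is cohomologous to an effective divisor $D$ of $W$, possibly zero. The forms $\beta$, $F^*\omega$ and $G^*\omega$ are closed and positive. Hence
\begin{displaymath}
\int_W(\beta^p-F^*\omega^p)\wedge G^*\omega^{m+1}=\sum_{i=0}^{p-1}\int_D\beta^i\wedge F^*\omega^{p-1-i}\wedge G^*\omega^{m+1}\geq0.
\end{displaymath}
The map $(X,G)$ takes values in the graph of $g$, which has dimension $k$. Thus $X^*\omega^p\wedge G^*\omega^{m+1}=0$. Since $\pi^*\omega_1^2=0$, we obtain
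\begin{displaymath}
\int_W\beta^p\wedge G^*\omega^{m+1}=p\int_W\pi^*\omega_1\wedge X^*\omega^{p-1}\wedge G^*\omega^{m+1}=p\,\delta_{m+1}.\qedhere
\end{displaymath}
\end{proof}

For $0<\epsilon<1/e$, consider the smooth probability measure on $\PP^1$ given by
\begin{displaymath}
\nu_\epsilon:=\tfrac12\,dd^c\log(|\theta|^2+\epsilon^4).
\end{displaymath}
It gives mass $\epsilon^4/(\epsilon^2+\epsilon^4)\leq\epsilon$ to $\{|\theta|>\epsilon\}$.

\begin{lemma}\label{lem:pencil}
Uniformly in $B$, we have
\begin{displaymath}
\Big|\int_{\PP^1}h(A_\theta)\,(\nu_\epsilon-\mu)\Big|\lesssim\delta_{m+1}|\log\epsilon|\,\|\Phi\|_{\cC^2}+\big(\delta_m\delta_{m+1}|\log\epsilon|\big)^{1/2}\|\Phi\|_{\cC^1}.
\end{displaymath}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:test}, we may assume that $\Phi=\phi\Theta$ with $\Theta$ elementary, and estimate in terms of $\phi$. Write $\mu=\omega_1+dd^c\psi$, where the smooth function $\psi$ depends only on $k$. Put
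\begin{displaymath}
\xi:=\frac12\log\frac{|\theta|^2+\epsilon^4}{|\theta|^2+1}-\psi.
\end{displaymath}
This function is smooth on $\PP^1$, with $dd^c\xi=\nu_\epsilon-\mu$ and $\|\xi\|_\infty\lesssim|\log\epsilon|$. Consequently,
\begin{equation}\label{eq:energy}
\int_{\PP^1}d\xi\wedge d^c\xi=-\int_{\PP^1}\xi\,dd^c\xi\leq2\|\xi\|_\infty\lesssim|\log\epsilon|.
\end{equation}

Let $a:=\xi\circ\pi$ and $b:=\phi\circ G$. By Fubini's theorem, the integral to be estimated is $\int_Wb\,dd^ca\wedge\Sigma$. Since $dd^c\Sigma=0$, we have $\int_Wdd^c(ab)\wedge\Sigma=0$, that is,
\begin{equation}\label{eq:parts}
\int_Wb\,dd^ca\wedge\Sigma=-\int_Wa\,dd^cb\wedge\Sigma-2\int_Wda\wedge d^cb\wedge\Sigma.
\end{equation}
We have $\pm dd^cb\lesssim\|\phi\|_{\cC^2}G^*\omega$. So Lemma \ref{lem:numbers} gives
\begin{displaymath}
\Big|\int_Wa\,dd^cb\wedge\Sigma\Big|\lesssim\delta_{m+1}|\log\epsilon|\,\|\phi\|_{\cC^2}.
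\end{displaymath}
We also have $db\wedge d^cb\lesssim\|\phi\|_{\cC^1}^2G^*\omega$. Lemma \ref{lem:numbers} and \eqref{eq:energy} give
\begin{displaymath}
\int_Wda\wedge d^ca\wedge\Sigma\lesssim\delta_m|\log\epsilon|,\qquad\int_Wdb\wedge d^cb\wedge\Sigma\lesssim\delta_{m+1}\|\phi\|_{\cC^1}^2.
\end{displaymath}
The Cauchy-Schwarz inequality now bounds the last term of \eqref{eq:parts} as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
Choose $\epsilon_0$ so small that, for $|\theta|\leq\epsilon_0$ and $\|B\|=1$, the matrix $A_\theta$ stays in a fixed compact set of invertible matrices and $A_\theta^{-1}(K)\subset V$. For these $\theta$,
\begin{displaymath}
h(A_\theta)-h(I)=\int S\wedge\big((A_\theta^{-1})^*g^*\Phi-g^*\Phi\big).
\end{displaymath}
Differentiating along the path $t\mapsto A_{t\theta}^{-1}$, $0\leq t\leq1$, we see that the form in parentheses has sup-norm $\lesssim|\theta|\,\|g^*\Phi\|_{\cC^1(\overline V)}$ on $K$. The current $S$ has mass $1$ and is supported in $K$. We use this bound for $|\theta|\leq\epsilon$ and \eqref{eq:bounded} for $|\theta|>\epsilon$, and get
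\begin{displaymath}
\Big|h(I)-\int_{\PP^1}h(A_\theta)\,\nu_\epsilon\Big|\lesssim\epsilon\,\|g^*\Phi\|_{\cC^1(\overline V)}+\epsilon\,\delta_m\|\Phi\|_\infty.
\end{displaymath}
Add the estimate of Lemma \ref{lem:pencil} and integrate with respect to $\sigma$. Lemma \ref{lem:average} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:birational}}
We keep the notations of the theorem. Enlarging $K$, we may assume that $g(\overline V)\subset K$ and $\cH_p(K)\neq\emptyset$. In this section, the constants in $\lesssim$ depend only on $f$, $V$, $K$ and $\alpha$.

Since $\dim I_+<k-p$, we have $\delta_m(g)=\delta_p(f)=d^p$. By Lemma \ref{lem:mass}, the operator
\begin{displaymath}
\Lambda:=d^{-p}g_*
\end{displaymath}
maps $\cH_p(K)$ into itself. Each iterate $g^n$ is holomorphic near $\overline V$, and $\Lambda^nS=d^{-pn}(f^n)^*S$ for $S\in\cH_p(K)$. Since $\deg f^n\leq d^n$, we also have
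\begin{equation}\label{eq:degrees}
\delta_m(g^n)=\delta_p(f^n)\leq d^{pn},\qquad\delta_{m+1}(g^n)=\delta_{p-1}(f^n)\leq d^{(p-1)n}.
\end{equation}
Put $\Omega_n:=d^{-pn}(f^n)^*\omega^p$. This is a positive closed current of mass at most $1$. Put also $\eta_n:=(n/d^n)^{1/2}\leq1$.

\begin{lemma}\label{lem:speed}
For $S\in\cH_p(K)$, $\Phi$ of class $\cC^\alpha$ and $n\geq1$, we have
\begin{displaymath}
|\langle\Lambda^nS-\Omega_n,\Phi\rangle|\lesssim\eta_n^\alpha\|\Phi\|_{\cC^\alpha}.
\end{displaymath}
\end{lemma}
\begin{proof}
Suppose first that $\Phi$ is smooth. The map $g$ is holomorphic near $\overline V$ and sends $\overline V$ into itself. So there is $M\geq1$ such that $\|g^*\Psi\|_{\cC^1(\overline V)}\leq M\|\Psi\|_{\cC^1(\overline V)}$ for every $(m,m)$-form $\Psi$ smooth near $\overline V$. By induction, $\|(g^n)^*\Phi\|_{\cC^1(\overline V)}\leq M^n\|\Phi\|_{\cC^1}$.

Apply Proposition \ref{prop:estimate} to $g^n$ with $\epsilon:=\epsilon_0(Md)^{-n}$, so that $|\log\epsilon|\lesssim n$. Dividing by $d^{pn}$ and using \eqref{eq:degrees}, we obtain
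\begin{equation}\label{eq:smooth}
|\langle\Lambda^nS-\Omega_n,\Phi\rangle|\lesssim\eta_n^2\|\Phi\|_{\cC^2}+\eta_n\|\Phi\|_{\cC^1}.
\end{equation}

Now let $\Phi$ be of class $\cC^\alpha$. A partition of unity and convolution at scale $\eta_n$ give a smooth form $\Phi'$ with
\begin{displaymath}
\|\Phi-\Phi'\|_\infty\lesssim\eta_n^\alpha\|\Phi\|_{\cC^\alpha}\quad\textrm{and}\quad\|\Phi'\|_{\cC^l}\lesssim\eta_n^{\alpha-l}\|\Phi\|_{\cC^\alpha}\quad\textrm{for }l=1,2.
\end{displaymath}
We apply \eqref{eq:smooth} to $\Phi'$. For $\Phi-\Phi'$, we use that $\Lambda^nS$ and $\Omega_n$ have mass at most $1$.
\end{proof}

The next lemma lets us go backward on the attracting set.
\begin{lemma}\label{lem:onto}
Every $S\in\cH_p(\cA)$ is equal to $\Lambda S_1$ for some $S_1\in\cH_p(\cA)$.
\end{lemma}
\begin{proof}
The compact sets $g^n(\overline V)$ decrease to $\cA$. So $\cA\subset K$ and $g(\cA)=\cA$. Consider the Zariski open sets
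\begin{displaymath}
N_+:=\{x\notin I_+:f(x)\notin I_-\}\quad\textrm{and}\quad N_-:=\{y\notin I_-:g(y)\notin I_+\}.
\end{displaymath}
The map $f:N_+\to N_-$ is biholomorphic with inverse $g$. Let $x\in\cA\setminus I_+$ and write $x=g(y)$ with $y\in\cA$. Then $y\in N_-$, so $x\in N_+$ and $f(x)=y$. Thus
\begin{displaymath}
\cA\setminus I_+\subset N_+\quad\textrm{and}\quad f(\cA\setminus I_+)\subset\cA.
\end{displaymath}
By Corollary \ref{cor:nomass}, $S$ has no mass on $I_+$. Hence it has no mass outside $N_+$.

Let $S'$ be the image of $S|_{N_+}$ under $f$. It is a positive $dd^c$-closed current on $N_-$ supported in $\cA$. Its mass is $\int_{N_+}S\wedge f^*\omega^m$, which is finite by Lemma \ref{lem:mass}. By Lemma \ref{lem:extension}, its extension by zero, still denoted by $S'$, is $dd^c$-closed on $\PP^k$. For every smooth test form $\Phi$,
\begin{displaymath}
\langle g_*S',\Phi\rangle=\int_{N_-}S'\wedge g^*\Phi=\int_{N_+}S\wedge\Phi=\langle S,\Phi\rangle.
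\end{displaymath}
So $g_*S'=S$, and Lemma \ref{lem:mass} gives $\|S'\|=d^{-p}$. We take $S_1:=d^pS'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:birational}]
Fix $S_0\in\cH_p(K)$. Lemma \ref{lem:speed}, applied to $\Lambda^jS_0$, gives
\begin{displaymath}
|\langle\Lambda^{n+j}S_0-\Omega_n,\Phi\rangle|\lesssim\eta_n^\alpha\|\Phi\|_{\cC^\alpha}\quad\textrm{for all }j\geq0.
\end{displaymath}
Hence $\langle\Lambda^nS_0,\Phi\rangle$ is a Cauchy sequence for each $\Phi$, and $\Lambda^nS_0$ converges to a current $T\in\cH_p$. Since $\supp\Lambda^nS_0\subset g^n(\overline V)$, we have $T\in\cH_p(\cA)$. Letting $j\to\infty$, we get
\begin{displaymath}
|\langle T-\Omega_n,\Phi\rangle|\lesssim\eta_n^\alpha\|\Phi\|_{\cC^\alpha}.
\end{displaymath}
So $\Omega_n\to T$. In particular, $T$ is closed and does not depend on $S_0$ or $K$. Together with Lemma \ref{lem:speed}, the last estimate proves (2).

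Let $S\in\cH_p(\cA)$. By Lemma \ref{lem:onto}, for each $n$ we have $S=\Lambda^nS_n$ with $S_n\in\cH_p(\cA)$. The estimate in (2) is uniform on $\cH_p(K)$. So $|\langle S-T,\Phi\rangle|\lesssim\eta_n^\alpha\|\Phi\|_{\cC^\alpha}$ for every $n$, and $S=T$. This completes the proof of (1).
\end{proof}

\begin{remark}\label{rem:regular}
Let $f$ be a regular birational map as in Definition 1.1 of \cite{DS05}, with the integer $s$ and the open sets $U^\pm$, $V^\pm$ given there. Take $p:=s$ and $V:=\PP^k\setminus\overline{V^-}$. By that definition, $g$ is holomorphic near $\overline V$, we have $g(\overline V)\subset U^-\subset V$, and $V$ contains the support of a non-zero smooth positive closed $(p,p)$-form. By Proposition 3.2 in \cite{DS05}, $\dim I_+\leq k-p-1$. So Theorem \ref{thm:birational} applies. This class contains all maps $\sigma_1\circ f_0\circ\sigma_2$, where $f_0$ is a regular polynomial automorphism and $\sigma_1,\sigma_2\in\mathrm{Aut}(\PP^k)$ are close to the identity.
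\end{remark}

\begin{remark}
We do not claim that the speed is optimal. For test forms smoother than $\cC^1$, the last term of \eqref{eq:parts} keeps our method from improving on the case $\alpha=1$.
\end{remark}

\section{Regular polynomial automorphisms of $\CC^k$}
Let $f$ be a regular polynomial automorphism, $g:=f^{-1}$, and $L_\infty$ the hyperplane at infinity. We need the following facts.

\begin{proposition}[See \cite{Sib99} and Section 5.5 in \cite{DS09}]\label{prop:basic}
\mbox{}
\begin{enumerate}
\item $I_\pm\subset L_\infty$, $\dim I_+=m-1$ and $\overline{K_+}=K_+\cup I_+$.
\item $I_-$ is attracting for $f$: it has a basis of open neighborhoods $U$ such that $\overline U\cap\overline{K_+}=\emptyset$ and $f(\overline U)\subset U$.
\item $T_+^p$ is a positive closed current of mass $1$ supported in $\overline{K_+}$.
\end{enumerate}
\end{proposition}

Take $U$ as in (2) and put $V:=\PP^k\setminus\overline U$. Then $g$ is holomorphic near $\overline V\subset\PP^k\setminus U$. If $x\in\overline V$ and $g(x)\in\overline U$, then $f$ is holomorphic near $g(x)$, and $x=f(g(x))\in U$. This is impossible, so $g(\overline V)\subset V$. Since $V$ contains $\supp T_+^p$, Theorem \ref{thm:birational} applies.

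We have $g(K_+)=K_+$ and $K_+\subset V$, hence $\overline{K_+}\subset\cA$. It follows that $T=T_+^p$ and
\begin{equation}\label{eq:rigid}
\cH_p(\overline{K_+})=\{T_+^p\}.
\end{equation}
As $U$ can be arbitrarily small, Theorem \ref{thm:birational}(2) holds for every compact $K\subset\PP^k\setminus I_-$. It remains to deal with currents given only on $\CC^k$.

\begin{lemma}\label{lem:finite}
Let $S$ be a positive $(p,p)$-current on $\CC^k$ supported in $K_+$ with $dd^cS\leq0$. Then $\int_{\CC^k}S\wedge\omega^m<\infty$.
\end{lemma}
\begin{proof}
A generic linear subspace of $L_\infty$ of dimension $p-1$ misses $I_+$. Choose linear coordinates $z=(x,y)\in\CC^p\times\CC^m$ in which this subspace is the part at infinity of $\{y=0\}$. By Proposition \ref{prop:basic}(1),
\begin{equation}\label{eq:cone}
\|z\|\leq C(1+\|y\|)\quad\textrm{on }K_+
\end{equation}
for some $C>0$. So the projection $\Pi(z):=y$ is proper on $\supp S$. The current $\Pi_*S$ has bidegree $(0,0)$. It is a non-negative plurisuperharmonic function on $\CC^m$, and hence a constant $c_0$.

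Put $u:=\frac12\log(1+\|z\|^2)$, using the original Euclidean norm, and $w:=\log(1+\|y\|^2)$. Then $dd^cu=\omega$ and
\begin{displaymath}
\int_{\CC^k}S\wedge(dd^cw)^m=2^mc_0.
\end{displaymath}
Fix a ball $D\subset\CC^k$, and choose $R$ such that $w-R<u-1$ on $D$. Let $v$ be a regularized maximum of $u$ and $w-R$. It is smooth and plurisubharmonic, and $v\geq\max(u,w-R)$, with equality where $|u-w+R|\geq1$. In particular, $v=u$ on $D$.

By \eqref{eq:cone}, $w-u\to+\infty$ at infinity on $K_+$. So the support of the strongly positive form
\begin{displaymath}
\Psi:=(v-w+R)\sum_{i=0}^{m-1}(dd^cv)^i\wedge(dd^cw)^{m-1-i}
\end{displaymath}
meets $\supp S$ in a compact set. We have $dd^c\Psi=(dd^cv)^m-(dd^cw)^m$ and $\langle S,dd^c\Psi\rangle=\langle dd^cS,\Psi\rangle\leq0$. Therefore
\begin{displaymath}
\int_DS\wedge\omega^m\leq\int_{\CC^k}S\wedge(dd^cv)^m\leq\int_{\CC^k}S\wedge(dd^cw)^m=2^mc_0.
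\end{displaymath}
This bound does not depend on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second assertion is \eqref{eq:rigid}. Let $S$ be as in the first assertion. By Lemma \ref{lem:finite}, it has finite mass. By Lemma \ref{lem:extension} with $Z=L_\infty$, its extension by zero is positive and $dd^c$-closed on $\PP^k$. This extension is supported in $\overline{K_+}$, so \eqref{eq:rigid} gives $S=\|S\|\,T_+^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nevanlinna}]
Each $\cN_r$ is a positive current of mass $1$ supported in $\overline{K_+}$. The function $\ell:=\log^+(r/\|\zeta\|)$ has compact support, and
\begin{displaymath}
dd^c\ell=\gamma_1-\gamma_2,\qquad\gamma_2:=\mathbf 1_{\{\|\zeta\|<r\}}\,dd^c\log\|\zeta\|,
\end{displaymath}
where $\gamma_1$ is the restriction of $dd^c\log\max(\|\zeta\|,r)$ to the sphere of radius $r$. Both currents are positive. Since $\tau^*\omega^{m-1}$ is closed, the measures $\gamma_1\wedge\tau^*\omega^{m-1}$ and $\gamma_2\wedge\tau^*\omega^{m-1}$ have the same mass $n_\tau(r)$. So, for a real smooth $(m-1,m-1)$-form $\Psi$ on $\PP^k$,
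\begin{displaymath}
|\langle\cN_r,dd^c\Psi\rangle|=\frac{|\langle\gamma_1-\gamma_2,\tau^*\Psi\rangle|}{T_\tau(r)}\leq c\,\|\Psi\|_\infty\frac{n_\tau(r)}{T_\tau(r)},
\end{displaymath}
with $c$ depending only on $k$. Every limit value of $\cN_{r_j}$ thus belongs to $\cH_p(\overline{K_+})$, and is equal to $T_+^p$ by \eqref{eq:rigid}. If $m=1$, then $n_\tau(r)=1$ and $T_\tau(r)\to\infty$, so the hypothesis holds for every sequence $r_j\to\infty$.
\end{proof}

The growth condition cannot be dropped when $m\geq2$.
\begin{example}\label{ex:product}
The H\'enon map $H(x,y):=(x^2+y/4,x)$ has an attracting fixed point at $0$. Its basin is the image of an injective holomorphic map $\varphi:\CC^2\to\CC^2$. Let $K_H$ be the set of points with bounded forward orbit under $H$. The Green current $T_H$ is supported in $\partial K_H$.

The product $f:=H\times H$ is a regular automorphism of $\CC^4$ with $p=m=2$ and $K_+=K_H\times K_H$. By Theorem \ref{thm:main}, $T_+^2$ is proportional to $T_H\otimes T_H$ on $\CC^4$ (see also \cite{Vig26}). So its support in $\CC^4$ lies in $\partial K_H\times\partial K_H$. The map $\tau:=(\varphi,0)$ has rank $2$ and takes values in $K_H\times\{0\}$. Since $0$ is an interior point of $K_H$, the closure of $\tau(\CC^2)$ in $\CC^4$ does not meet $\supp T_+^2$.

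Moreover, $\partial K_H\times\{0\}$ is contained in $\partial K_+$ and disjoint from $\supp T_+^2$. Problem 12 in \cite{DS17} also asks whether $\partial K_+$ is the support of $T_+^p$. So both of its questions, as stated, have a negative answer.
\end{example}

Finally, \eqref{eq:rigid} has a dual form, for which uniqueness among closed currents would not suffice.
\begin{corollary}
Let $E$ be a compact subset of $\overline{K_+}$ which does not contain $\supp T_+^p$. Then there is a real smooth $(m-1,m-1)$-form $\Psi$ on $\PP^k$ such that $dd^c\Psi-\omega^m$ is strongly positive near $E$. In particular, if $p=k-1$, there is a smooth strictly plurisubharmonic function on a neighborhood of $E$.
\end{corollary}
\begin{proof}
Let $\mathcal P$ be the compact convex set of positive $(p,p)$-currents of mass $1$ supported in $E$. By \eqref{eq:rigid}, the compact convex set $dd^c\mathcal P$ does not contain $0$. The Hahn-Banach theorem gives a real smooth form $\Psi$ with $\langle S,dd^c\Psi\rangle\geq2$ for all $S\in\mathcal P$. Take for $S$ the positive currents supported at single points of $E$. Since weak and strong positivity are dual to each other, $dd^c\Psi-2\omega^m$ is strongly positive at every point of $E$. The form $\omega^m$ lies in the interior of the strongly positive cone, so the corollary follows by continuity.
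\end{proof}

\end{document}
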